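\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}

\newcommand{\QQ}{\mathbb Q}
\newcommand{\sha}{\mathbin{\sqcup\!\sqcup}}
\newcommand{\calh}{\mathcal H}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Sh}{\mathrm{Sh}}

\begin{document}

\title[Restricted shuffle formulas modulo lower depth]
{Restricted shuffle formulas and the elimination of ones modulo lower depth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask how much of the explicit shuffle formula for multiple zeta values is
needed modulo products and lower depth. If one factor has bounded weight, then in
each fixed depth the formula adds only an asymptotically negligible number of
relations to those of the stuffle product. We also show that, in this setting,
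the stuffle product and the derivation relations do not eliminate the entry $1$
from the indices. The obstruction contains copies of the linearized double
shuffle spaces of all depths at least two. The completeness of the extended
double shuffle relations, which motivates these results, is not settled here.

\medskip
\noindent
MSC classes: 11M32, 17B01.

\smallskip
\noindent
Keywords: multiple zeta values, double shuffle relation, Euler's decomposition
formula, derivation relation.
\end{abstract}

\maketitle

\section{Introduction}

The simplest shuffle relation among multiple zeta values (MZVs) is Euler's formula
\[
\zeta(a)\zeta(b)=\sum_{\substack{t_1+t_2=a+b\\ t_1\geq 2,\ t_2\geq 1}}
\left[\binom{t_1-1}{a-1}+\binom{t_1-1}{b-1}\right]\zeta(t_1,t_2),
\qquad a,b\geq 2.
\]
Guo and Xie~\cite{GX} extended it to two arbitrary indices. In this paper we
study what is lost when one of the two factors, which we call the
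{\bf multiplier}, is taken from a restricted set.

The motivation is the conjecture that the {\bf extended double shuffle relations}
generate all relations among MZVs~\cite{IKZ,Ra}. For motivic MZVs, the associator
relations and the confluence relations are now known to be
complete~\cite{OAI,Wi,Hi}. For the double shuffle relations the motivic statement
has been verified up to weight $29$~\cite{NW}, but it is not even known whether
they imply duality in all weights~\cite{KM}. We were not able to prove this
conjecture. Our results are much more limited. They rule out the depth-graded
versions of two simplifications of it that are suggested by computation.

The first simplification is to use few multipliers. The computations of Kaneko,
Noro and Tsurumaki~\cite{KNT} indicate that $(1)$, $(2)$, $(3)$ and $(2,1)$
suffice. The second is to remove the entry $1$ from all indices, which lowers the
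number of generators from a power of two to a Fibonacci number. \'Ecalle~\cite{Ec}
studied this under the name of unit cleansing. Hirose, Maesaka, Seki and
Watanabe~\cite{HMSW} carried it out with integer coefficients, by a family of
relations that contains the derivation relations. They conjecture that this family
is generated by Kawashima's linear relations and stuffle products, with no use of
general shuffle products.

A standard way to analyze such systems is to keep only the terms of highest depth
in each generating relation~\cite{IKZ,Br2}. We show that both simplifications
fail after this step, even if all stuffle products are allowed. In weight $n$ and
depth $r\geq 2$, with $n-r$ odd, one needs multipliers of weight at least
$(n-r)/r^2$. Moreover, the multipliers $(1,\dots,1)$, which give the derivation
relations, do not reduce all indices to indices with a bounded number of ones. As
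a concrete example, they do not reduce
\[
\zeta(2,1,1,3,4)
\]
to values with at most one entry $1$. This does not contradict the conjectures
in~\cite{KNT,HMSW}. It shows that such reductions must use further relations, for
instance combinations of relations of higher depth whose leading terms cancel.

Section~\ref{sec:main} sets up the notation, states the two theorems and gives
their consequences and an example. Section~\ref{sec:lem} contains three lemmas,
from which the theorems are deduced in Section~\ref{sec:proof}.

\section{The main theorems, applications and examples}
\label{sec:main}

\subsection{The depth-graded framework}

An {\bf index} is a nonempty sequence $\vec k=(k_1,\dots,k_r)$ of positive
integers. It has weight $|\vec k|=k_1+\dots+k_r$ and depth $r$, and we identify it
with the word $x^{k_1-1}y\cdots x^{k_r-1}y$. Let $\calh_{n,r}$ be the $\QQ$-vector
space whose basis is the set of indices of weight $n$ and depth $r$. We write
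$\vec k\sha\vec\ell$ for the shuffle product of words in $x$ and $y$. We write
$\vec k\diamond\vec\ell$ for the sum of all shuffles of the entries of $\vec k$
with those of $\vec\ell$. This is the part of highest depth of the stuffle
product.

For a set $S$ of indices, let $D_{n,r}(S)$ be the space of linear forms $\lambda$
on $\calh_{n,r}$ such that
\[
\lambda(\vec k\diamond\vec\ell)=0\ \text{ for all }\vec k,\vec\ell,
\qquad
\lambda(\vec k\sha\vec\ell)=0\ \text{ for all }\vec k\in S\text{ and all }\vec\ell,
\]
whenever the product lies in $\calh_{n,r}$. When $S$ is the set of all indices we
write $D_{n,r}$. For $r\geq2$ this is the {\bf linearized double shuffle space}
of~\cite{IKZ}. Let $S_K$ be the set of indices of weight at most $K$. The $m$-th
shuffle power of $y$ is $m!\,y^m$, so $D_{n,r}(S_1)$ does not change if all the
indices $(1,\dots,1)$ are added to $S_1=\{(1)\}$.

We encode a linear form $\lambda$ in two ways:
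\[
F_\lambda=\sum_{\vec k}\lambda(\vec k)\,v_1^{k_1-1}\cdots v_r^{k_r-1},
\qquad
\Psi_\lambda=\sum_{\vec k}\lambda(\vec k)\,p_{k_1-1}\cdots p_{k_r-1}.
\]
Here the $v_i$ commute, and $p_0,p_1,\dots$ are noncommuting letters. Let
$\Sh(a,r-a)$ be the set of sequences $\sigma$ obtained by shuffling $(1,\dots,a)$
with $(a+1,\dots,r)$. A polynomial $F$ in $r$ variables is {\bf alternal} if
\[
\sum_{\sigma\in\Sh(a,r-a)}F(v_{\sigma_1},\dots,v_{\sigma_r})=0,
\qquad 1\leq a<r .
\]
The form $\lambda$ vanishes on all products $\vec k\diamond\vec\ell$ if and only
if $F_\lambda$ is alternal. By Ree's theorem~\cite{Re}, this holds if and only if
$\Psi_\lambda$ is a Lie polynomial. Hence, by Witt's formula, the homogeneous
alternal polynomials of degree $d\geq0$ in $r$ variables form a space of dimension
\begin{equation}\label{eq:witt}
a_r(d)=\frac1r\sum_{e\mid\gcd(r,d)}\mu(e)\binom{(d+r)/e-1}{r/e-1}.
\end{equation}
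We put $a_r(d)=0$ for $d<0$.

\subsection{The statement of the main theorems}

\begin{theorem}\label{thm:bounded}
For $r\geq 2$, $K\geq1$ and $n\geq r$ we have
\[
a_r(n-r-Kr^2)\leq \dim D_{n,r}(S_K)\leq a_r(n-r)=\dim D_{n,r}(\emptyset).
\]
In particular, if $r$ is fixed and $K=o(n)$, then
$\dim D_{n,r}(S_K)\sim n^{r-1}/r!$ as $n\to\infty$.
\end{theorem}

Let $\Sym_{s,e}$ be the space of homogeneous symmetric polynomials of degree $e$
in $s$ variables.

\begin{theorem}\label{thm:ones}
Let $j\geq2$, $s\geq1$ and $e\geq 0$. There is an injective linear map
\[
D_{s+j,\,j}\otimes\Sym_{s,e}\longrightarrow D_{s^2+s+j+e,\ s+j}(S_1)
\]
whose image consists of forms supported on indices with exactly $j$ entries equal
to $1$.
\end{theorem}

\subsection{Applications}

\begin{coro}
Let $n>r\geq2$ with $n-r$ odd. If $D_{n,r}(S_K)=D_{n,r}$, then $K\geq(n-r)/r^2$.
In particular, in no depth $r\geq2$ does a finite set of multipliers give all the
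linearized double shuffle relations.
\end{coro}

\begin{proof}
The parity theorem of~\cite{IKZ} states that $D_{n,r}=0$ when $n-r$ is odd. For
$d\geq1$ we have $a_r(d)\geq1$, since $\mathrm{ad}(p_0)^{r-1}p_d\neq0$. So
Theorem~\ref{thm:bounded} forces $n-r-Kr^2\leq0$.
\end{proof}

\begin{coro}
For every $J$ there is a depth $r$ such that, for all sufficiently large $n$, the
space $\calh_{n,r}$ is not spanned by the indices with at most $J$ ones together
with the products $\vec k\diamond\vec\ell$ and $(1,\dots,1)\sha\vec\ell$.
\end{coro}

\begin{proof}
We use two theorems of Brown~\cite{Br1,Br2}. The motivic Lie algebra, which is
free on one generator in each odd weight $\geq3$, embeds in the free Lie algebra
on $x,y$. Its depth-graded piece of weight $m$ and depth $j$ embeds in $D_{m,j}$.
Thus $\sum_j\dim D_{m,j}$ grows exponentially with $m$. The terms with
$j\leq J+1$ or $j=m$ grow at most polynomially. So $D_{s+j,j}\neq0$ for some
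$s\geq1$ and $j>J+1$. Take $r=s+j$. For each $n\geq s^2+r$,
Theorem~\ref{thm:ones} gives a nonzero form on $\calh_{n,r}$ that vanishes on all
the listed elements.
\end{proof}

\subsection{An example}\label{ss:exam}

A variant of the construction behind Theorem~\ref{thm:ones} works in weight $11$.
For each permutation $(a,b,c)$ of $(2,3,4)$, of sign $\varepsilon$, put
\begin{align*}
\lambda(a,1,1,b,c)&=\lambda(1,a,b,1,c)=\lambda(a,b,1,c,1)=\varepsilon,\\
\lambda(a,b,1,1,c)&=\lambda(1,a,1,b,c)=\lambda(a,1,b,c,1)=-\varepsilon,
\end{align*}
and let $\lambda$ vanish on all other indices. We check in
Section~\ref{ss:check} that $\lambda\in D_{11,5}(S_1)$. Since
$\lambda(2,1,1,3,4)=1$, this proves the assertion made in the Introduction.

\section{Preparational lemmas}
\label{sec:lem}

For a polynomial $F$ in $r$ variables put
\[
F^\sharp(u_1,\dots,u_r)=F(u_1+\dots+u_r,\ u_2+\dots+u_r,\ \dots,\ u_r),
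\]
and let $m_{\vec k}=v_1^{k_1-1}\cdots v_r^{k_r-1}$. The first lemma is the
generating function form of the shuffle formula, due to Ihara, Kaneko and
Zagier~\cite{IKZ}. We recall its proof.

\begin{lemma}\label{lem:gen}
Let $\lambda$ be a linear form on $\calh_{n,r}$ and let $1\leq a<r$. Then
\[
\sum_{\vec k,\vec\ell}\lambda(\vec k\sha\vec\ell)\,
m_{\vec k}^\sharp(u_1,\dots,u_a)\,m_{\vec\ell}^\sharp(u_{a+1},\dots,u_r)
=\sum_{\sigma\in\Sh(a,r-a)}F_\lambda^\sharp(u_{\sigma_1},\dots,u_{\sigma_r}),
\]
where $\vec k$ has depth $a$, $\vec\ell$ has depth $r-a$, and
$|\vec k|+|\vec\ell|=n$.
\end{lemma}

\begin{proof}
For a sequence $u$ of variables let
$Z(u)=\sum_{\vec k}m^\sharp_{\vec k}(u)\,\vec k$, where the depth of $\vec k$ is
the length of $u$, and let $Z(\emptyset)=1$. Write $|u|$ for the sum of the terms
of $u$, and $u'$ for $u$ without its first term. Then
$Z(u)=|u|\,xZ(u)+yZ(u')$. For nonempty $u$ and $w$, the recursive definition of
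$\sha$ gives
\[
Z(u)\sha Z(w)=(|u|+|w|)\,x\big(Z(u)\sha Z(w)\big)
+y\big(Z(u')\sha Z(w)+Z(u)\sha Z(w')\big).
\]
By induction on the total length, $Z(u)\sha Z(w)$ is the sum of the series $Z(t)$
over all shuffles $t$ of $u$ and $w$. Now apply $\lambda$ to the part of
weight $n$.
\end{proof}

Let $M$ be the linear operator on words in $p_0,p_1,\dots$ given by
\[
M(p_{e_1}\cdots p_{e_r})=\sum_{i=1}^{r-1}
p_{e_1}\cdots p_{e_{i-1}}\,p_{e_i+e_{i+1}}\,p_{e_{i+2}}\cdots p_{e_r}
+\begin{cases}p_{e_1}\cdots p_{e_{r-1}}&\text{if }e_r=0,\\
0&\text{otherwise.}\end{cases}
\]
Thus $M$ either merges two adjacent letters or deletes a final $p_0$.

\begin{lemma}\label{lem:M}
Let $r\geq2$. A linear form $\lambda$ on $\calh_{n,r}$ lies in $D_{n,r}(S_1)$ if
and only if $\Psi_\lambda$ is a Lie polynomial and $M\Psi_\lambda=0$.
\end{lemma}

\begin{proof}
The product $(1)\sha\vec\ell$ is the sum of all insertions of $y$ into the word
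$\vec\ell$. The $\ell_i$ insertions into the factor $x^{\ell_i-1}y$ before its
last letter replace $\ell_i$ by the pairs $(a,b)$ with $a+b=\ell_i+1$. The one
remaining insertion appends an entry $1$. Hence $\lambda((1)\sha\vec\ell)$ is the
coefficient of $p_{\ell_1-1}\cdots p_{\ell_{r-1}-1}$ in $M\Psi_\lambda$.
\end{proof}

We next define three linear operators on words in $x$ and $y$ that contain $x$. A
{\bf run} is a maximal nonempty block of consecutive letters $y$. It is
{\bf initial} if it begins the word. Each operator sends a word to the sum, over
its runs, of the word with that run shortened by one letter. For a run of length
$k$ the coefficient is given by the following table.
\[
\begin{array}{c|ccc}
 & \partial & \delta & N\\ \hline
\text{initial run} & k & k & k\\
\text{other runs} & k & k-1 & k+1
\end{array}
\]
So $\partial$ deletes one letter $y$ in all possible ways, $\delta$ deletes in all
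possible ways a letter $y$ that does not immediately follow an $x$, and
$N=2\partial-\delta$.

Let $\nu\in D_{s+j,j}$ and $f=F_\nu$. Define $\psi_\nu\in\QQ\langle x,y\rangle$ by
replacing each monomial $v_1^{a_1}\cdots v_{j+1}^{a_{j+1}}$ of
\[
\tilde f(v_1,\dots,v_{j+1})=f(v_1-v_{j+1},\dots,v_j-v_{j+1})
\]
by the word $x^{a_1}y\cdots x^{a_j}yx^{a_{j+1}}$. Each word of $\psi_\nu$ has $s$
letters $x$ and $j$ letters $y$, and the map $\nu\mapsto\psi_\nu$ is injective.

\begin{lemma}\label{lem:psi}
If $j\geq2$ and $s\geq1$, then $\psi_\nu$ is a Lie polynomial and $N\psi_\nu=0$.
\end{lemma}

\begin{proof}
Put $u_i=v_i-v_{i+1}$, so that $\tilde f=f^\sharp(u_1,\dots,u_j)$. The monomial
$u_1^{b_1}\cdots u_j^{b_j}$ corresponds to the product
$\mathrm{ad}(x)^{b_1}(y)\cdots\mathrm{ad}(x)^{b_j}(y)$. By Lemma~\ref{lem:gen},
$f^\sharp$ is alternal. Hence $\psi_\nu$ is a Lie polynomial in the elements
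$\mathrm{ad}(x)^b(y)$, and so in $x$ and $y$.

The operator $\partial$ is the derivation with $x\mapsto0$ and $y\mapsto1$. Since
$1$ is central, $\partial$ annihilates every homogeneous Lie polynomial of degree
at least two. So $\partial\psi_\nu=0$. The element $\delta\psi_\nu$ corresponds to
the polynomial
\[
\sum_{i=1}^{j}\tilde f(v_1,\dots,v_{i-1},0,v_i,\dots,v_j).
\]
This is the sum of the values of $f$ on all shuffles of $(-v_j)$ with the nonempty
sequence $(v_1-v_j,\dots,v_{j-1}-v_j)$. It vanishes because $f$ is alternal.
Therefore $N\psi_\nu=2\partial\psi_\nu-\delta\psi_\nu=0$.
\end{proof}

\section{Proof of the main theorems}
\label{sec:proof}

Both proofs use the symmetric polynomial
\[
W_r(v_1,\dots,v_r)=v_1\cdots v_r\prod_{i<i'}(v_i-v_{i'})^2,
\]
which is homogeneous of degree $r^2$.

\subsection{Proof of Theorem~\ref{thm:bounded}}

The upper bound is clear. For the lower bound, let $A$ be a homogeneous alternal
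polynomial of degree $n-r-Kr^2$, and define $\lambda$ by $F_\lambda=W_r^KA$. Since
$W_r$ is symmetric, $F_\lambda$ is alternal.

Under the substitution $\sharp$ we have $v_i-v_{i+1}=u_i$ for $i<r$, and
$v_r=u_r$. So $F^\sharp_\lambda$ is divisible by $(u_1\cdots u_r)^K$. The right
hand side of the identity in Lemma~\ref{lem:gen} therefore has no term of degree
less than $K$ in $u_1,\dots,u_a$. On the left hand side the products
$m^\sharp_{\vec k}m^\sharp_{\vec\ell}$ are linearly independent, and each is
homogeneous of degree $|\vec k|-a$ in these variables. Hence
$\lambda(\vec k\sha\vec\ell)=0$ whenever $|\vec k|\leq K$.

Thus $A\mapsto\lambda$ is an injection into $D_{n,r}(S_K)$, which gives the lower
bound. The last assertion follows because $a_r(d)\sim d^{r-1}/r!$
by~\eqref{eq:witt}. \qed

\subsection{Proof of Theorem~\ref{thm:ones}}

Let $P=\sum_{\vec c}P_{\vec c}\,t_1^{c_1}\cdots t_s^{c_s}$ be a polynomial, and
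let $w$ be a word in $x$ and $y$ with $s$ letters $x$. Denote by $w[\vec c\,]$ the
word obtained from $w$ by replacing every $y$ by $p_0$ and the $i$-th letter $x$
by $p_{c_i}$. Put
\[
w[P]=\sum_{\vec c}P_{\vec c}\,w[\vec c\,],
\]
and extend this notation linearly in $w$. Given $\nu\in D_{s+j,j}$ and
$Q\in\Sym_{s,e}$, set $P=W_sQ$ and define $\lambda$ by
\[
\Psi_\lambda=\psi_\nu[P].
\]
This form has depth $s+j$ and weight $s^2+s+j+e$, and it depends bilinearly on
$\nu$ and $Q$.

\smallskip
\noindent{\bf Step 1. Support and injectivity.}
Since $t_1\cdots t_s$ divides $P$, only vectors $\vec c$ with positive entries
occur. So every word of $\Psi_\lambda$ has exactly $j$ letters $p_0$. For such
$\vec c$, both $w$ and $\vec c$ can be read off from $w[\vec c\,]$. The maps
$\nu\mapsto\psi_\nu$ and $Q\mapsto W_sQ$ are injective, so the induced linear map
on $D_{s+j,j}\otimes\Sym_{s,e}$ is injective.

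\smallskip
\noindent{\bf Step 2. $\Psi_\lambda$ is a Lie polynomial.}
By polarization, the symmetric polynomial $P$ is a linear combination of products
$q(t_1)\cdots q(t_s)$, where $q(t)=\sum_cq_ct^c$ is a polynomial in one variable.
For such a product,
\[
\psi_\nu[q(t_1)\cdots q(t_s)]=\psi_\nu\Big(\sum_cq_cp_c,\ p_0\Big).
\]
This is a Lie polynomial by Lemma~\ref{lem:psi}.

\smallskip
\noindent{\bf Step 3. $M\Psi_\lambda=0$.}
We claim that, for every word $w$ with $s$ letters $x$,
\begin{equation}\label{eq:MN}
M(w[P])=(Nw)[P].
\end{equation}
Suppose that the $i$-th and $(i+1)$-st letters $x$ are adjacent in $w$. The terms
of $M(w[P])$ that merge these two positions have the coefficients of
$P|_{t_{i+1}=t_i}$. This polynomial is zero, so these terms cancel.

Every other term shortens a run of letters $p_0$ by one and changes nothing else.
A run of length $k$ has $k-1$ internal merges, and one merge with each neighboring
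letter. An initial run has one neighbor, so it contributes $k$ terms. An interior
run has two neighbors and contributes $k+1$ terms. A final run has one neighbor,
and its last letter may also be deleted, so it contributes $k+1$ terms as well.
These are the coefficients that define $N$, which proves~\eqref{eq:MN}.

By Lemma~\ref{lem:psi} we obtain $M\Psi_\lambda=(N\psi_\nu)[P]=0$.
Lemma~\ref{lem:M} now completes the proof. \qed

\subsection{Verification of the example}\label{ss:check}

Expanding the brackets shows that the form in Section~\ref{ss:exam} satisfies
\[
\Psi_\lambda=\sum\big[p_a,[[p_0,p_b],[p_0,p_c]]\big],
\]
where $(a,b,c)$ runs over the three cyclic permutations of $(1,2,3)$. So
$\Psi_\lambda$ is a Lie polynomial. We also have $\Psi_\lambda=\psi[P]$, where
\begin{align*}
P&=t_1t_2t_3(t_2-t_1)(t_3-t_1)(t_3-t_2),\\
\psi&=xy^2x^2+yx^2yx+x^2yxy-x^2y^2x-yxyx^2-xyx^2y .
\end{align*}
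The proof of~\eqref{eq:MN} used only that $P$ vanishes when $t_i=t_{i+1}$, so it
applies here. Taking the six terms of $\psi$ in order, we find
\begin{align*}
N\psi={}&3xyx^2+(x^2yx+2yx^3)+(2x^3y+2x^2yx)\\
&-3x^2yx-(xyx^2+2yx^3)-(2x^3y+2xyx^2)=0 .
\end{align*}
Hence $M\Psi_\lambda=0$, and $\lambda\in D_{11,5}(S_1)$ by Lemma~\ref{lem:M}.

\end{document}
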